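\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathbf}
\newcommand{\dm}{{\diamond}}
\newcommand{\cnx}{\Rightarrow}
\newcommand{\cnxm}{\Rightarrow_{\wedge}}
\newcommand{\cnxp}{\Rightarrow_{\circ}}
\newcommand{\FLeA}{FL$_{\mathrm e}$}
\newcommand{\BA}{\mathsf{BA}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\GBA}{\mathbf{G}_{\mathsf{FL_e}}(\mathsf{BA})}
\newcommand{\Le}{\mathbf{FL_e}}
\newcommand{\Lew}{\mathbf{FL_{ew}}}
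\newcommand{\CPL}{\mathbf{CPL}}
\newcommand{\IPL}{\mathbf{IPL}}

\title{Connexive implications and dense elements:\\ a short proof of the Fazio--St.\,John theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fazio and St.\,John proved that the operation $(x\to y)\wedge(y\to\neg\neg x)$ satisfies the connexive theses in a pointed commutative residuated lattice exactly when the algebra has the Glivenko property relative to Boolean algebras. We give a short, self-contained proof. Two substitutions into one inequality show that Boethius' thesis yields weakening up to double negation. The algebra can then be factored by its dense elements, and Aristotle's thesis makes the quotient Boolean. No axiomatization of the Glivenko variety is needed, and the same argument covers the product form of the implication and the logics with weakening.
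\end{abstract}

\section{Introduction}
An implication $\cnx$ is called \emph{connexive} if it is not symmetric and validates Aristotle's theses $\neg(\varphi\cnx\neg\varphi)$ and $\neg(\neg\varphi\cnx\varphi)$, together with Boethius' theses
\[
(\varphi\cnx\psi)\cnx\neg(\varphi\cnx\neg\psi)\quad\text{and}\quad(\varphi\cnx\neg\psi)\cnx\neg(\varphi\cnx\psi);
\]
see \cite{Wansing} for a survey. Material implication fails all four. Nevertheless, D.~Fazio, A.~Ledda and F.~Paoli \cite{FLP} found a connexive implication that is definable in intuitionistic logic. D.~Fazio and G.~St.\,John \cite{FS} carried their definition over to substructural logics with exchange, where it takes two forms:
\[
x\cnxm y:=(x\to y)\wedge(y\to\neg\neg x),\qquad x\cnxp y:=(x\to y)\cdot(y\to\neg\neg x).
\]
Their main theorem says that $\cnxm$ satisfies the four theses, or just one of Boethius', precisely in the largest variety having the Glivenko property relative to Boolean algebras \cite[Thm.~3.17]{FS}. The same is true of $\cnxp$ in the presence of $x\leq\neg\neg1$. Under weakening, one of Aristotle's theses suffices \cite[Thms.~3.28, 3.29]{FS}.\footnote{Statement numbers refer to the arXiv version of \cite{FS}.}

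The proof in \cite{FS}, the only one we know, studies the algebra of elements fixed by double negation. Separate computations show that this algebra is integral, that it is pseudo-complemented, and that $1\leq\neg\neg(\neg\neg x\to x)$. A further lemma converts these facts into the axioms that N.~Galatos and H.~Ono \cite{GO} obtained for the Glivenko variety, and their theorem is then invoked. The product form and the case of weakening require additional lemmas.

We obtain all of these statements from one argument. Boethius' thesis gives the inequality
\[
xy\vee(\neg x\cdot\neg y)\leq\neg\neg(x\to y).
\]
Its left side is above $1$ when $x,y\geq1$, and also when $x,y\leq0$. Hence the weakening axioms $x\to1$ and $0\to x$ take only \emph{dense} values, i.e., values whose double negation is above $1$. This makes the dense elements a filter whose quotient satisfies weakening, and there Aristotle's thesis forces the law of excluded middle. So every classical tautology takes only dense values, which is the Glivenko property itself. As a by-product, we find that Boethius' thesis amounts to Aristotle's thesis plus the double negations of the two weakening axioms.

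Some ingredients are borrowed. Factoring by the dense elements is a classical way to prove Glivenko's theorem \cite{Gliv} for Heyting algebras \cite[Ch.~IV]{RS}, and it is familiar for residuated lattices with weakening \cite{CT,Mur}. Other approaches to substructural Glivenko theorems are in \cite{GO,Ono,LP}. Lemma~\ref{lem:theses} condenses \cite[Prop.~3.2, Lems.~3.7, 3.8]{FS}. The auxiliary elements $e$ and $c$ in Lemma~\ref{lem:quot} are variants of elements used in \cite[Lems.~2.10, 3.12]{FS}. What we add is the reduction of the general case to the case of weakening, by means of the inequality above. No result of \cite{FS} or \cite{GO} is assumed.

The paper is arranged as follows. Section~\ref{sec:prelim} fixes the terminology and recalls some textbook facts. Section~\ref{sec:main} proves the characterization, first for algebras and then for logics. Section~\ref{sec:concl} contains closing comments.

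\section{Basic notions}\label{sec:prelim}
Our general reference for the material of this section is \cite{GJKO}.

\subsection{Residuated structures}
An \emph{\FLeA-algebra} $\m A=\langle A,\wedge,\vee,\cdot,\to,0,1\rangle$ consists of a lattice, a commutative monoid with unit $1$, an arbitrary constant $0$, and an operation $\to$ such that $ab\leq c$ iff $a\leq b\to c$. Products are monotone and distribute over joins, while $\to$ is antitone on the left and monotone on the right. The algebra is \emph{integral} if it satisfies $x\leq1$, and it has \emph{weakening} if it satisfies $0\leq x\leq 1$. Heyting algebras are the algebras with weakening in which $\cdot$ and $\wedge$ agree. Those that also satisfy $x\vee\neg x\approx1$ form the variety $\BA$ of Boolean algebras.

We write $\neg a:=a\to0$, $\dm a:=\neg\neg a$ and $a\leftrightarrow b:=(a\to b)\wedge(b\to a)$. Residuation gives
\[
a\leq\neg b\iff b\leq\neg a,\qquad a\to\neg b=\neg(ab),\qquad\neg(a\vee b)=\neg a\wedge\neg b .
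\]
It follows that $\neg\dm a=\neg a$, that $\dm a\cdot\dm b\leq\dm(ab)$, and that $\dm$ is a closure operator fixing every negation. In particular, $\dm$ fixes every element $a\to\neg b$. These rules will be used without mention.

An element $a$ is \emph{dense} if $1\leq\dm a$. The set $D$ of dense elements has the following properties.
\begin{itemize}
\item[(D1)] $D$ is an up-set, contains $1$, and is closed under products. Also, $a\in D$ iff $\dm a\in D$.
\item[(D2)] If $a\to b\in D$, then $a\leq\dm b$.
\end{itemize}
The first is immediate, and the second holds because $\dm(a\to b)\leq\dm(a\to\dm b)=a\to\dm b$.

A \emph{filter} is an up-set that contains $1$ and is closed under products and under $a\mapsto a\wedge1$. We recall the usual construction of quotients.

\begin{proposition}[See \cite{GJKO}]\label{prop:filter}
Every filter $F$ of $\m A$ determines a quotient $\m A/F$ in which $[a]\leq[b]$ iff $a\to b\in F$.
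\end{proposition}
\begin{proof}
Write $a\sqsubseteq b$ if $a\to b\in F$ or, equivalently, if $fa\leq b$ for some $f\in F$ with $f\leq1$. This is a preorder. A witness $f$ for $a\sqsubseteq b$ also witnesses $a*c\sqsubseteq b*c$ for $*\in\{\wedge,\vee,\cdot\}$, as well as $c\to a\sqsubseteq c\to b$ and $b\to c\sqsubseteq a\to c$. So the associated equivalence is a congruence. Finally, $[a]\leq[b]$ iff $a\sqsubseteq a\wedge b$ iff $a\sqsubseteq b$.
\end{proof}

\subsection{Logics and the Glivenko property}
By a \emph{substructural logic} we mean an axiomatic extension $\m L$ of $\Le$, the logic of the Full Lambek calculus with exchange. Let $\V(\m L)$ be the variety of \FLeA-algebras satisfying $1\leq\varphi$ for all theorems $\varphi$ of $\m L$. By algebraization \cite[Thm.~2.29]{GJKO}, $\vdash_{\m L}\varphi$ iff $\V(\m L)\models1\leq\varphi$. The logic $\Lew$, intuitionistic logic $\IPL$ and classical logic $\CPL$ correspond to algebras with weakening, Heyting algebras and Boolean algebras, respectively.

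The \emph{Glivenko variety} $\GBA$ is the largest variety $\mathsf W$ of \FLeA-algebras such that, for all terms $s,t$,
\begin{equation}\label{eq:gliv}
\BA\models s\approx t\iff\mathsf W\models\neg s\approx\neg t .
\end{equation}
The next lemma merely unfolds this definition.

\begin{lemma}\label{lem:def}
For an \FLeA-algebra $\m A$, the following are equivalent:
\begin{enumerate}
\item $\m A\in\GBA$.
\item $\m A\models\neg s\approx\neg t$ whenever $\BA\models s\approx t$.
\item Every classical tautology takes only dense values in $\m A$.
\end{enumerate}
\end{lemma}
\begin{proof}
The algebras satisfying (2) form a variety that contains every $\mathsf W$ satisfying \eqref{eq:gliv}. This variety contains $\BA$, where $\neg$ is injective, so it satisfies \eqref{eq:gliv} itself. Thus (1) and (2) are equivalent. If (2) holds and $t$ is a tautology, then $\neg t=\neg1=0$ in $\m A$, so $t$ is dense. If (3) holds and $\BA\models s\approx t$, then (D2) gives $s\leq\dm t$ and $t\leq\dm s$ in $\m A$, so $\neg s=\neg t$.
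\end{proof}

The \emph{Glivenko logic} $\m G_{\Le}(\CPL)$ is the least substructural logic that proves $\neg\neg\varphi$ exactly for the tautologies $\varphi$. It is axiomatized by these double negations, since the logic they axiomatize lies inside $\CPL$. By Lemma~\ref{lem:def}, therefore, $\m L$ extends $\m G_{\Le}(\CPL)$ iff $\V(\m L)\subseteq\GBA$. The join of $\m G_{\Le}(\CPL)$ and $\Lew$ is denoted by $\m G_{\Lew}(\CPL)$.

\section{Connexivity in \FLeA-algebras}\label{sec:main}

\subsection{The connexive principles}
Let $\cnx$ be a binary operation on an \FLeA-algebra $\m A$. Following \cite{FS}, we call $(\m A,\cnx)$ \emph{proto-connexive} if it satisfies
\begin{align}
1&\leq\neg(x\cnx\neg x),\tag{AT}\label{AT}\\
1&\leq\neg(\neg x\cnx x),\tag{AT$'$}\label{ATp}\\
1&\leq(x\cnx y)\cnx\neg(x\cnx\neg y),\tag{BT}\label{BT}\\
1&\leq(x\cnx\neg y)\cnx\neg(x\cnx y).\tag{BT$'$}\label{BTp}
\end{align}
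For a term-definable $\cnx$, a variety is proto-connexive if all its members are. It is \emph{connexive} if, in addition, $\cnx$ is non-symmetric in some member. A logic $\m L$ is (proto-)connexive if $\V(\m L)$ is.

Our proof uses only one lower and one upper bound on $\cnx$.

\begin{definition}
The operation $\cnx$ is \emph{admissible} on $\m A$ if, for all $x,y\in A$,
\begin{equation}\label{adm}
\bigl(1\wedge(x\to y)\bigr)\cdot\bigl(1\wedge(y\to\dm x)\bigr)\ \leq\ x\cnx y\ \leq\ \dm(x\to y)\wedge(y\to\dm x).
\end{equation}
\end{definition}

Clearly $\cnxm$ is always admissible. If $\m A\models x\leq\dm1$, then so is $\cnxp$. Indeed, for $u=x\to y$ and $v=y\to\dm x$ we then have $uv\leq u\cdot\dm1\leq\dm u$ and, likewise, $uv\leq\dm v=v$.

Until Theorem~\ref{thm:main}, let $\cnx$ be admissible on $\m A$.

\begin{lemma}\label{lem:theses}
Each of \eqref{BT} and \eqref{BTp} is equivalent to
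\begin{equation}\tag{P2}\label{P2}
\dm(x\cnx y)\approx\neg(x\cnx\neg y),
\end{equation}
and \eqref{P2} implies \eqref{AT} and \eqref{ATp}.
\end{lemma}
\begin{proof}
By the two bounds in \eqref{adm}, $1\leq a\cnx\neg b$ iff $a\leq\neg b\leq\dm a$, that is, iff $\dm a=\neg b$. Hence \eqref{BT} says \eqref{P2}, and \eqref{BTp} says $\dm(x\cnx\neg y)\approx\neg(x\cnx y)$. Applying $\neg$ turns either identity into the other. The lower bound also gives $1\leq a\cnx a$. So the two identities yield $1\leq\dm(a\cnx a)=\neg(a\cnx\neg a)$ and $1\leq\dm(\neg a\cnx\neg a)=\neg(\neg a\cnx a)$.
\end{proof}

\subsection{From Boethius to Glivenko}
We say that $\m A$ has \emph{dense weakening} if $a\to1$ and $0\to a$ are dense for every $a\in A$.

\begin{lemma}\label{lem:weak}
If $(\m A,\cnx)$ satisfies \eqref{P2}, then $\m A$ has dense weakening.
\end{lemma}
\begin{proof}
The upper bound in \eqref{adm} gives
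\[
x\cnx\neg y\leq\neg(xy)\wedge\neg(\neg x\cdot\neg y)=\neg\bigl(xy\vee(\neg x\cdot\neg y)\bigr).
\]
Contraposing, and then using \eqref{P2} and the upper bound again, we get
\[
xy\vee(\neg x\cdot\neg y)\leq\neg(x\cnx\neg y)=\dm(x\cnx y)\leq\dm(x\to y).
\]
Thus $x\to y$ is dense whenever $x,y\geq1$ or $x,y\leq0$. In particular, $(a\vee1)\to1$ and $0\to(a\wedge0)$ are dense. These lie below $a\to1$ and $0\to a$, respectively.
\end{proof}

\begin{lemma}\label{lem:quot}
If $\m A$ has dense weakening and $(\m A,\cnx)$ satisfies \eqref{AT} or \eqref{ATp}, then $D$ is a filter and $\m A/D$ is a Boolean algebra.
\end{lemma}
\begin{proof}
Let $a\in D$. The element $e:=(a\vee1)\to1$ is dense and satisfies $e\leq1$ and $ae\leq1$. Hence $ae\leq a\wedge1$, so $a\wedge1\in D$ and $D$ is a filter by (D1). By dense weakening and Proposition~\ref{prop:filter}, $\m A/D$ satisfies $0\leq x\leq1$.

Now let $a\in A$ and put $c:=\neg(a\vee\neg a)$. Then $\dm c=c$ and $c\leq\neg a\leq a\vee\neg a\leq\neg c$. Both \eqref{AT} at $x=c$ and \eqref{ATp} at $x=\neg c$ say that $c\cnx\neg c\leq0$. As $1\leq c\to\neg c$, the lower bound in \eqref{adm} gives
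\[
1\wedge(\neg c\to c)\leq0 .
\]
Since $\m A/D$ is integral, $[c]\leq[1\wedge(\neg c\to c)]\leq[0]$. This means that $\neg c=\dm(a\vee\neg a)$ is dense, and hence so is $a\vee\neg a$. Thus $\m A/D$ satisfies $x\vee\neg x\approx1$.

Finally, in $\m A/D$ we have $x=x(x\vee\neg x)\leq x^2\vee0=x^2$, and so $x\wedge y\leq(x\wedge y)^2\leq xy\leq x\wedge y$. Therefore $\m A/D$ is a Heyting algebra satisfying excluded middle.
\end{proof}

The characterization now follows.

\begin{theorem}\label{thm:main}
For an admissible operation $\cnx$ on an \FLeA-algebra $\m A$, the following are equivalent:
\begin{enumerate}
\item $(\m A,\cnx)$ is proto-connexive.
\item $(\m A,\cnx)$ satisfies at least one of \eqref{BT}, \eqref{BTp}, \eqref{P2}.
\item $\m A$ has dense weakening and $(\m A,\cnx)$ satisfies \eqref{AT} or \eqref{ATp}.
\item $\m A\in\GBA$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:theses}, (1) and (2) are equivalent, and together with Lemma~\ref{lem:weak} it shows that they imply (3). Under (3), every tautology evaluates to $[1]$ in the Boolean algebra $\m A/D$ of Lemma~\ref{lem:quot}. Its values in $\m A$ are therefore dense, and (4) holds by Lemma~\ref{lem:def}.

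Assume (4). In $\BA$ both bounds in \eqref{adm} equal $x\leftrightarrow y$. By Lemma~\ref{lem:def}, both have negation $\neg(x\leftrightarrow y)$ in $\m A$, and hence so does $x\cnx y$. Since also $\BA\models x\leftrightarrow\neg y\approx\neg(x\leftrightarrow y)$, we obtain
\[
\neg(x\cnx\neg y)=\neg(x\leftrightarrow\neg y)=\dm(x\leftrightarrow y)=\dm(x\cnx y),
\]
which is \eqref{P2}.
\end{proof}

Members of $\GBA$ satisfy $x\leq\dm1$, by Lemma~\ref{lem:def} and (D2). Applying the theorem to $\cnxm$ and $\cnxp$, we thus recover Theorem~3.17 and Corollary~3.19 of \cite{FS}.

\begin{corollary}\label{cor:var}
For a variety $\V$ of \FLeA-algebras, the following are equivalent:
\begin{enumerate}
\item $(\V,\cnxm)$ is proto-connexive.
\item $(\V,\cnxm)$ satisfies at least one of \eqref{BT}, \eqref{BTp}, \eqref{P2}.
\item $(\V,\cnxp)$ is proto-connexive and $\V\models x\leq\dm1$.
\item $\V\subseteq\GBA$.
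\end{enumerate}
In particular, $\GBA$ is the largest variety in which $\cnxm$ is proto-connexive.
\end{corollary}

\begin{remark}
On an integral algebra, every operation lying pointwise between $\cnxp$ and $\cnxm$ is admissible, so Theorem~\ref{thm:main} covers that whole interval as well.

On the other hand, $\dm(x\to y)$ cannot be relaxed to $x\to\dm y$ in \eqref{adm}. Take the three-element Heyting chain, with its middle element as the constant $0$, so that $\bot<0<1$. The operation $(x\to\dm y)\wedge(y\to\dm x)=\dm x\leftrightarrow\dm y$ is proto-connexive, as it is computed in the Boolean algebra $\{0,1\}$. Yet $0\to\bot=\bot$ is not dense. This example also shows that the auxiliary Lemma~3.18 in the arXiv version of \cite{FS} fails in the generality stated there. The instances of it needed for $\cnxp$ and for the integral interval follow from Theorem~\ref{thm:main}.
\end{remark}

\subsection{Back to the logics}
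It remains to translate, which gives Theorems~3.28 and~3.29 of \cite{FS}.

\begin{theorem}\label{thm:logic}
Let $\m L$ be a substructural logic between $\Le$ and $\IPL$. Let $\cnx$ be $\cnxm$, or let it be $\cnxp$ and assume $\vdash_{\m L}\varphi\to\neg\neg1$ for all $\varphi$. Then the following are equivalent:
\begin{enumerate}
\item $(\m L,\cnx)$ is connexive.
\item $(\m L,\cnx)$ is proto-connexive.
\item $\m L$ proves at least one of Boethius' theses for $\cnx$.
\item $\m L$ is an axiomatic extension of $\m G_{\Le}(\CPL)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The operation $\cnx$ is admissible throughout $\V(\m L)$, so (2)--(4) are equivalent by Theorem~\ref{thm:main} and algebraization. Moreover, $\V(\m L)$ contains the Heyting chain $0<m<1$, in which $(m\cnx1)=1$ and $(1\cnx m)=m$. Hence (1) and (2) are equivalent.
\end{proof}

\begin{theorem}
Let $\m L$ be a substructural logic between $\Lew$ and $\IPL$, and let $\cnx$ be $\cnxm$ or $\cnxp$. Then the following are equivalent:
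\begin{enumerate}
\item $(\m L,\cnx)$ is connexive.
\item $\m L$ proves at least one of Aristotle's theses for $\cnx$.
\item $\m L$ is an axiomatic extension of $\m G_{\Lew}(\CPL)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Weakening implies both $x\leq\dm1$ and dense weakening. So (2) and (3) are equivalent by Theorem~\ref{thm:main}, and (1) and (3) by Theorem~\ref{thm:logic}.
\end{proof}

\section{Conclusion}\label{sec:concl}
The proof assigns a separate task to each of the two principles. Boethius' thesis supplies weakening modulo the dense elements, and Aristotle's thesis then supplies excluded middle. This explains why the two are interchangeable over $\Lew$, although they are not over $\Le$.

We have not revisited the other topics of \cite{FS}, such as the replacement of $\dm$ by other increasing maps, or weak and strong connexivity. Fazio and St.\,John also ask about the non-commutative case. To extend the present argument to it, one would in particular have to show that the dense elements are closed under conjugation.

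\end{document}
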